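\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}[defin]{Remark}
\newtheorem{example}[defin]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{proposition}[defin]{Proposition}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{corollary}[defin]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}

\title{Power counting in group field theory:\\ melonic 2-graphs bound every spin foam amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To renormalize a combinatorially non-local field theory one has to know its most divergent diagrams. In tensor models and topological group field theories these are the melonic ones. In spin foam models of four-dimensional quantum gravity, such as the EPRL model, only a few diagrams have been estimated, and one might hope that the geometric constraints favour other triangulations. Here I show that no choice of vertex amplitude can achieve this, provided the face amplitude is the dimension of the representation or a higher power of it. In dimensions three and four, gauge invariance alone implies a H\"older inequality: at any cutoff, no simplicial or coloured triangulation has a larger amplitude than a ring of melons with the same number of simplices. When all spins are large, every topology other than the sphere is suppressed, and for higher powers of the dimension the suppression is exponential in the Gurau degree. Moreover, the melonic Dyson-Schwinger equation has a unique positive solution at every coupling of the stable sign. In the expansion around this solution every Feynman amplitude of the normalized field is bounded by one, uniformly in the cutoff.
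\end{abstract}

\tableofcontents

\section{Divergences in field theories of quantum gravity}

Renormalization needs an algebraic rule for subtracting subdiagrams and a power counting which tells which subdiagrams to subtract. The rule is encoded in the Connes-Kreimer Hopf algebra. Th\"urigen has constructed it for all field theories whose interactions pair the arguments of fields, with 2-graphs in the place of graphs \cite{Thurigen}. The power counting is an input to this construction. It is known when an amplitude can be estimated by counting faces, as in matrix and tensor field theories, or by counting flat connections \cite{BonzomSmerlak,COR}; see \cite{Carrozza} for a review. It is not known for the theories which motivate much of the subject, the group field theories of four-dimensional quantum gravity.

The Feynman diagrams of these theories are dual to gluings of simplices, and their amplitudes are spin foams,
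\begin{equation}\label{eq:Z}
Z(\Gamma)=\sum_{j,\iota}\ \prod_{f} w_{j_f}\ \prod_{v}A_v(j,\iota)\,.
\end{equation}
Each face $f$ carries a representation $j_f$ with a weight $w_{j_f}$, usually a power of its dimension, and each edge carries an intertwiner $\iota$. The dynamics sits in the vertex amplitude $A$. A $6j$ or $15j$ symbol gives topological BF theory \cite{Boulatov,Ooguri}. Imposing simplicity constraints gives the Barrett-Crane, EPRL and Freidel-Krasnov models of gravity \cite{BC,EPRL,FK}. In general the sum diverges when the cutoff on the spins is removed.

For BF theory and tensor models the divergences are understood at all orders. There are optimal bounds \cite{MNRS,BGMR} and a $1/N$ expansion in the Gurau degree \cite{Gurau}, whose leading terms are the melonic spheres \cite{BGRR,BCORS}. These results use the special form of the vertex. For the gravity models, the elementary melon and a few other diagrams have been studied by stationary phase and numerically \cite{PRS,KMRTV,Riello,Dona,FGV}. There is an approximate degree of divergence for a holomorphic Riemannian model \cite{Chen}, and there are finiteness proofs for suitably damped amplitudes \cite{Perez,CPR,MV}. To my knowledge it has remained open whether melons are the most divergent diagrams of any of the standard models; see \cite{FO} for a discussion.

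The aim of this work is to answer this question for all vertex amplitudes at once. Let $\Sigma_a$ be the self-energy given by the elementary melon with external leg $a$, and let $w_j=(\dim j)^\mu$ with $\mu\ge1$. In dimensions three and four I prove that every simplicial or coloured triangulation with $2n$ simplices satisfies
\begin{equation}\label{eq:intro}
|Z(\Gamma)|\le\max_a\Tr\Sigma_a^{\,n}
\end{equation}
at every cutoff (Thm.~\ref{th:holder}). The right side is the amplitude of a ring of $n$ melons, so the inequality is optimal. The condition $\mu\geq1$ cannot be relaxed (Rem.~\ref{rem:sharp}). If all spins are large, the bound improves by a negative power of the spin for every triangulation which is not a shellable sphere. For $\mu>1$ it improves by a power proportional to the Gurau degree (Cor.~\ref{cor:large}). Thus the simplicity constraints cannot make extended geometries outgrow the melonic ones.

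The same estimates control renormalization. Every radiative correction is bounded by a power of the operator norm of the self-energy (Prop.~\ref{prop:bound}). Summing the melons by their Dyson-Schwinger equation forces this norm below one. As a consequence, the remaining expansion of any coloured group field theory of this type is finite order by order, uniformly in the cutoff and the coupling (Thm.~\ref{th:finite}). This is not renormalizability with finitely many local counterterms, and it does not show that the limit is interacting (Rem.~\ref{rem:hopf}).

Several tools are borrowed. Composing operators along an acyclic orientation is the method of Mingo and Speicher \cite{MS}, and vertex operators were used for BF theory in \cite{MNRS,BGMR}. Counting the turns of faces in an orientation follows work on simple polytopes \cite{Kalai,JKK}. The tensor power trick is standard. The new ingredient is that gauge invariance bounds every operator norm of a simplex by that of the melon (Lemma~\ref{lem:closure}).

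Sec.~\ref{sec:setting} defines the amplitudes and their norms. Sec.~\ref{sec:ordering} gives the operator bounds, and Sec.~\ref{sec:holder} derives the H\"older inequality and its consequences for the dominant triangulations. Sec.~\ref{sec:dse} treats the Dyson-Schwinger equation and ends with two examples, topological models and the EPRL model.

\section{The setting: spin foams on 2-graphs}\label{sec:setting}

In a 2-graph \cite{Thurigen} each half-edge carries a set of strand sections. These are paired along each edge and also at each vertex, where I call the pairs \emph{corners}. Half-edges which belong to no edge are \emph{legs}. Chains of strand sections form the \emph{faces}, which are internal if they close and external if they end on legs. A 2-graph is \emph{closed} if it has no legs and \emph{open} otherwise. I write $V$ for its number of vertices and $F$ for its number of internal faces.

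\begin{defin}[simplicial 2-graph]
A 2-graph is \emph{simplicial} of dimension $D$ if each vertex has $D+1$ half-edges and its corners join each pair of them exactly once. It is then dual to a gluing of $D$-simplices. Throughout, $D\in\{3,4\}$.

A connected 2-graph $\Gamma$ without self-loops is \emph{non-separable} in either of two cases:
\begin{enumerate}
\item it is closed, $V\ge2$, and $\Gamma-v$ is connected for every vertex $v$;
\item it has at least two legs, and for every vertex $v$ each component of $\Gamma-v$ carries a leg.
\end{enumerate}
\end{defin}

\begin{example}[manifolds and coloured graphs]\label{ex:regular}
Suppose that $\Gamma$ is connected and simplicial and that no face visits a vertex twice. Then $\Gamma$ has no self-loop, and no external face returns to the leg it starts from. Let $C$ be a component of $\Gamma-v$ without legs. If one half-edge of $v$ led into $C$ and another did not, the face through their corner would have to leave $C$ through a second corner of $v$. So all half-edges of $v$ lead into $C$, which means that $\Gamma$ is closed and $\Gamma-v=C$. Thus $\Gamma$ is non-separable.

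This covers the duals of closed connected simplicial manifolds. It also covers connected \emph{coloured graphs}, open or closed. In these the half-edges at each vertex have colours $0,\dots,D$, edges join equal colours, and the faces are the two-coloured cycles and paths.
\end{example}

\begin{defin}[degree]
The \emph{degree} of a simplicial 2-graph is
\begin{equation}
\omega(\Gamma)=\tfrac{D(D-1)}{4}V-F+\begin{cases}D&\text{if $\Gamma$ is closed,}\\0&\text{if $\Gamma$ is open.}\end{cases}
\end{equation}
\end{defin}

For a closed bipartite coloured graph, $\omega$ is $2/(D-1)!$ times the Gurau degree. It vanishes exactly for the \emph{melonic} graphs \cite{BGRR}. These arise from the graph with two vertices by repeatedly inserting an \emph{elementary melon}, that is two vertices joined by $D$ edges, into an edge.

\begin{defin}[spin foam amplitude]
Let $J$ be a finite set of labels with weights $w_j\ge1$. For a tuple $\bk$ of labels write $w(\bk)=\prod_i w_{k_i}$. For each edge or leg $e$ and labels $\bk$ on its $D$ strands, let $n_e(\bk)\ge0$ be an integer, the number of intertwiners.

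A \emph{vertex amplitude} $A_v$ is any complex function of the labels $j_{ab}$ on the corners of $v$ and of indices $\iota_a\in\{1,\dots,n_a\}$ on its half-edges. The amplitude $Z(\Gamma)$ is given by \eqref{eq:Z}, where $f$ runs over internal faces and the sum runs over the labels of internal faces and the indices of edges. The labels of external faces and the indices of legs are fixed.
\end{defin}

The set $J$ is the cutoff. Positive edge amplitudes, such as propagators with a Laplacian, are included by absorbing their square roots into the adjacent vertices. The only assumption I make concerns the numbers $n_e$.

\begin{defin}[closure]
The \emph{closure ratio} is
\begin{equation}\label{eq:rho}
\rho=\max\ \frac{1}{w(\bk)}\sum_{j\in J}w_j\,n_e(j,\bk)\,.
\end{equation}
The maximum is over all $e$, over the choice of the strand of $e$ which carries $j$, and over the labels $\bk$ on the other $D-1$ strands. From now on I assume the \emph{closure condition} $\rho\le1$ and set
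\begin{equation}
w_*=\min_{j\in J}w_j\,,\qquad \epsilon=\max\big(w_*^{-1},\,\rho^{1/(D-2)}\big)\le1\,.
\end{equation}
\end{defin}

\begin{example}[gauge invariance]\label{ex:gauge}
Let $J$ consist of irreducible representations of a compact group, of dimensions $d_j$. Let $n_e$ be at most the dimension of the invariant subspace in the tensor product of the $D$ representations at $e$. Decomposing the product of $D-1$ of them into irreducibles gives
\begin{equation}
\sum_j d_j\,n_e(j,\bk)\le d_{k_1}\cdots d_{k_{D-1}}\,.
\end{equation}
For $w_j=d_j^\mu$ with $\mu\ge1$ it follows that
\begin{equation}
\rho\le\max_{n_e(j,\bk)\neq0}\Big(\frac{d_j}{d_{k_1}\cdots d_{k_{D-1}}}\Big)^{\mu-1}\le1\,.
\end{equation}
For $\mathrm{SU}(2)$ the triangle inequality gives $d_j\le\sum_i d_{k_i}$. If all labels have $d_j\ge L\ge2$, then $\rho\le((D-1)L^{2-D})^{\mu-1}$ and hence
\begin{equation}\label{eq:su2}
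w_*\ge L^\mu\,,\qquad\epsilon\le(2/L)^{\mu-1}\,.
\end{equation}
\end{example}

A vertex amplitude can be read as a matrix in several ways, one for each splitting of its half-edges.

\begin{defin}[self-energy and norms]
Let $S$ be a set of half-edges of a vertex with amplitude $A$. Fix labels $\bk$ on the corners which join $S$ to its complement $S^c$. The matrix $A_S(\bk)$ has rows indexed by the labels of corners inside $S$ and the $\iota_a$ with $a\in S$. Its columns are indexed by the same data for $S^c$. Its entries are
\begin{equation}
A(j,\iota)\prod_{ab\text{ inside $S$ or inside $S^c$}}\sqrt{w_{j_{ab}}}\,.
\end{equation}
Let $\|A\|_S$ be the largest operator norm of $A_S(\bk)$ over all $\bk$, so that $\|A\|_S=\|A\|_{S^c}$.

The \emph{self-energy} at the half-edge $a$ is the family of positive semidefinite matrices
\begin{equation}
\Sigma_a(\bk)=A_{\{a\}}(\bk)\,A_{\{a\}}(\bk)^*\,.
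\end{equation}
For such families put $\Tr X=\sum_{\bk}w(\bk)\tr X(\bk)$, and for $p\ge2$ define
\begin{equation}
\|A\|_p=\max_a\big(\Tr\Sigma_a^{p/2}\big)^{1/p}\,,\qquad \|A\|_\infty=\max_{a,\bk}\|\Sigma_a(\bk)\|^{1/2}\,.
\end{equation}
\end{defin}

Note that $\|A\|_2^2=\Tr\Sigma_a=\|A\|_\emptyset^2$ for every $a$.

\begin{remark}[models and melonic rings]\label{rem:ring}
The matrix $\Sigma_a$ is the amplitude of the elementary melon made of $A$ and $\bar A$. Joining $n$ such melons in a cycle gives a closed melonic graph $R_a^n$ with $2n$ vertices and
\begin{equation}
Z(R_a^n)=\Tr\Sigma_a^{\,n}\,.
\end{equation}
In a spin foam \emph{model} all vertices carry the same $A$ up to complex conjugation, permutation of half-edges, conjugation of representations and unitary change of intertwiner bases. None of these operations changes $\|A\|_p$.
\end{remark}

\section{Ordering and closure}\label{sec:ordering}

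Once its vertices are ordered, an amplitude becomes a product of operators. The useful orderings are those in which something enters and something leaves each vertex.

\begin{defin}[bipolar ordering]
Order the vertices of a non-separable simplicial 2-graph. A half-edge is \emph{incoming} if its edge leads to an earlier vertex and \emph{outgoing} if it leads to a later one. In an open graph declare one leg incoming and the others outgoing. The ordering is \emph{bipolar} if every vertex has half-edges of both kinds, except for the first and last vertex of a closed graph.

A \emph{saddle} is a vertex with at least two half-edges of each kind. A \emph{turn} is a corner whose two half-edges are of the same kind. Let $m$ be the number of saddles and $u_f$ the number of turns on the face $f$, and set
\begin{equation}
K=\sum_{f\text{ internal}}\Big(\frac{u_f}{2}-1\Big)+\sum_{f\text{ external}}\frac{u_f}{2}\,.
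\end{equation}
\end{defin}

On an internal face the incoming and outgoing turns alternate, and there is a turn at its earliest vertex. So $u_f$ is even and positive, and all terms of $K$ are non-negative.

The existence of bipolar orderings is a theorem of Lempel, Even and Cederbaum \cite{LEC}. It states that for any edge $st$ of a 2-connected graph there is an ordering with first vertex $s$ and last vertex $t$ in which every other vertex has an earlier and a later neighbour. For closed $\Gamma$, add an auxiliary edge between any two vertices $s\ne t$. Thus \emph{the first and last vertex can be prescribed}. For open $\Gamma$, attach a new vertex $s$ to the incoming leg and a new vertex $t$ to all other legs, and join $s$ to $t$. The result is 2-connected because $\Gamma$ is non-separable.

\begin{lemma}[degree formula]\label{lem:degree}
In every bipolar ordering, $\omega(\Gamma)=K+\frac{D-2}{2}\,m$.
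\end{lemma}

\begin{proof}
A vertex with $p$ incoming and $q$ outgoing half-edges has $\binom{D+1}{2}-pq$ turns. This is $\binom D2+D$ for the first and last vertex of a closed graph, and $\binom D2$ if $p=1$ or $q=1$. For a saddle, $\{p,q\}=\{2,D-1\}$ since $D\le4$, which gives $\binom D2-(D-2)$. The total number of turns is $2K+2F$.
\end{proof}

\begin{lemma}[ordered product]\label{lem:product}
Fix a bipolar ordering and let $S_v$ be the set of incoming half-edges at $v$. Then
\begin{equation}
|Z(\Gamma)|\le w_*^{-K}\prod_v\|A_v\|_{S_v}\,.
\end{equation}
\end{lemma}

\begin{proof}
To each edge or leg $e$ assign the Hilbert space $\mathcal H_e$ with orthonormal basis $(\bk,\iota)$, where $\iota\le n_e(\bk)$. Define an operator
\begin{equation}
T_v:\ \bigotimes_{e\text{ incoming at }v}\mathcal H_e\ \longrightarrow\ \bigotimes_{e\text{ outgoing at }v}\mathcal H_e
\end{equation}
as follows. A matrix element vanishes unless the two ends of each corner carry the same label. If they do, it equals $A_v$ times a factor $\sqrt{w_j}$ for each turn at $v$. The labels of the corners which are not turns can be read off from the input as well as from the output. Hence $T_v$ is block diagonal, and its non-zero blocks are the transposes of the matrices $(A_v)_{S_v}(\bk)$. So $\|T_v\|=\|A_v\|_{S_v}$.

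Compose the $T_v$ in the given order, each tensored with the identity on the edges that pass it by. The result is a number if $\Gamma$ is closed. If $\Gamma$ is open, take its matrix element between the basis vectors given by the external data. In both cases one obtains the sum \eqref{eq:Z}, except that each face has the weight $w_{j_f}^{u_f/2}$.

To correct this, choose an edge or leg on each face. Insert there the diagonal operator $w_{j_f}^{1-u_f/2}$ if the face is internal and $w_{j_f}^{-u_f/2}$ if it is external. The product of the norms of these insertions is at most $w_*^{-K}$.
\end{proof}

For a general tensor, the operator norm of a splitting with two indices on one side can be much larger than all those with a single index on one side. Gauge invariance rules this out.

\begin{lemma}[closure]\label{lem:closure}
If $S$ or $S^c$ has exactly two elements, then $\|A\|_S\le\sqrt\rho\,\|A\|_\infty$.
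\end{lemma}

\begin{proof}
Let $S=\{a,b\}$. Fix the labels $\bk_a$ and $\bk_b$ on the $D-1$ corners joining $a$, respectively $b$, to $S^c$. The rows of $B=A_S(\bk_a,\bk_b)$ are indexed by $(j,\iota_a,\iota_b)$ with $j=j_{ab}$. Let $B_{j,\iota_b}$ be the block of rows with given $j$ and $\iota_b$. Then $B^*B=\sum_{j,\iota_b}B_{j,\iota_b}^*B_{j,\iota_b}$, so
\begin{equation}
\|B\|^2\le\sum_{j,\iota_b}\|B_{j,\iota_b}\|^2\,.
\end{equation}

Now consider $A_{\{a\}}(j,\bk_a)$, whose rows are indexed by $\iota_a$. Keep only its columns with the given $\bk_b$ and $\iota_b$. The resulting matrix has the same entries as $B_{j,\iota_b}$, except that the factor $\sqrt{w_j}$ is replaced by $\sqrt{w(\bk_b)}$. Deleting columns does not increase the operator norm, so
\begin{equation}
\|B_{j,\iota_b}\|^2\le\frac{w_j}{w(\bk_b)}\,\|A\|_\infty^2\,.
\end{equation}
There are $n_b(j,\bk_b)$ values of $\iota_b$. Summing over $j$ and using \eqref{eq:rho} gives the claim.
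\end{proof}

This is where $D\le4$ matters: every non-trivial splitting of at most five half-edges has a side with one or two elements. The three lemmas combine into a power counting in terms of the melon alone.

\begin{proposition}[power counting]\label{prop:bound}
Let $\Gamma$ be a non-separable simplicial 2-graph. If $\Gamma$ is open, then
\begin{equation}\label{eq:open}
|Z(\Gamma)|\le\epsilon^{\omega(\Gamma)}\prod_v\|A_v\|_\infty\,.
\end{equation}
If $\Gamma$ is closed, then for every bipolar ordering with first vertex $s$ and last vertex $t$
\begin{equation}\label{eq:closed}
|Z(\Gamma)|\le w_*^{-K}\rho^{m/2}\,\|A_s\|_2\,\|A_t\|_2\prod_{v\ne s,t}\|A_v\|_\infty\,.
\end{equation}
In both cases $\omega(\Gamma)\ge0$ and $w_*^{-K}\rho^{m/2}\le\epsilon^{\omega(\Gamma)}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:product}. The first and last vertex of a closed graph contribute $\|A_v\|_2$. A vertex with a single incoming or a single outgoing half-edge contributes at most $\|A_v\|_\infty$ by definition. A saddle contributes at most $\sqrt\rho\,\|A_v\|_\infty$ by Lemma~\ref{lem:closure}. The last assertion is Lemma~\ref{lem:degree}.
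\end{proof}

In particular, if the self-energy of a model stays bounded as an operator when the cutoff is removed, then so do all its non-separable radiative corrections.

\section{The H\"older inequality and melonic dominance}\label{sec:holder}

The bound \eqref{eq:closed} involves the largest eigenvalue of the self-energy. It may be far from the amplitude of any actual diagram, since nothing is known about the other eigenvalues. The main result removes this defect.

For a closed non-separable $\Gamma$, let $\kappa(\Gamma)$ be the minimum of $K$ over all bipolar orderings, and let $\delta(\Gamma)$ be the maximum of $w_*^{-K}\rho^{m/2}$. Then
\begin{equation}\label{eq:delta}
\delta(\Gamma)\le\min\big(\epsilon^{\omega(\Gamma)},\,w_*^{-\kappa(\Gamma)}\big)\le1\,.
\end{equation}

\begin{theorem}[H\"older inequality for spin foams]\label{th:holder}
Let $\Gamma$ be a closed non-separable simplicial 2-graph of dimension three or four with $V$ vertices, and assume the closure condition. Then for arbitrary vertex amplitudes
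\begin{equation}\label{eq:holder}
\boxed{\ |Z(\Gamma)|\le\delta(\Gamma)\prod_v\|A_v\|_V\ }
\end{equation}
In particular, in any spin foam model and for $V=2n$,
\begin{equation}
|Z(\Gamma)|\le\delta(\Gamma)\,\max_a Z(R_a^n)\,,
\end{equation}
so the largest amplitude with $2n$ vertices is that of a melonic ring.
\end{theorem}

The idea is to split each vertex into parts whose self-energies are controlled by a single eigenvalue, and to choose the ordering separately for each term.

\begin{proof}
By homogeneity assume $\|A_v\|_V=1$ for all $v$.

\emph{Splitting a vertex.} Consider one vertex with amplitude $A$. For a non-zero eigenvalue $\lambda$ of the family $\Sigma_a$, let $P_{a,\lambda}(\bk)$ project onto the $\lambda$-eigenspace of $\Sigma_a(\bk)$. For $\vec\lambda=(\lambda_0,\dots,\lambda_D)$ let $A^{\vec\lambda}$ be the amplitude obtained by applying $P_{a,\lambda_a}$ to the index $\iota_a$, for every $a$. The projection onto the kernel of $\Sigma_a$ annihilates $A$, so $A=\sum_{\vec\lambda}A^{\vec\lambda}$.

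The projections at the half-edges $b\ne a$ act on the columns of $A_{\{a\}}(\bk)$ as an orthogonal projection. Therefore the self-energy of $A^{\vec\lambda}$ at $a$ is at most
\begin{equation}
P_{a,\lambda_a}\Sigma_aP_{a,\lambda_a}=\lambda_aP_{a,\lambda_a}\,.
\end{equation}
Moreover $\lambda_a^{V/2}\Tr P_{a,\lambda_a}\le\Tr\Sigma_a^{V/2}\le1$. Put $x=\max_a\sqrt{\lambda_a}$. Using all $a$ for the first inequality below, and a maximizing $a$ for the second, one finds
\begin{equation}\label{eq:pieces}
\|A^{\vec\lambda}\|_\infty\le x\,,\qquad\|A^{\vec\lambda}\|_2\le x^{1-V/2}\,.
\end{equation}

\emph{Choosing the ordering.} Expand $Z(\Gamma)$ multilinearly. Each term has a number $x_v$ at each vertex. Let $s$ and $t$ be two vertices with the largest values, and take a bipolar ordering from $s$ to $t$. Then $x_v\le\sqrt{x_sx_t}$ for the other $V-2$ vertices. By \eqref{eq:closed} and \eqref{eq:pieces} the term is bounded by
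\begin{equation}
\delta(\Gamma)\,(x_sx_t)^{1-V/2}\prod_{v\ne s,t}x_v\le\delta(\Gamma)\,.
\end{equation}
If each self-energy has at most $r$ distinct non-zero eigenvalues, this proves
\begin{equation}\label{eq:weak}
|Z(\Gamma)|\le r^{(D+1)V}\,\delta(\Gamma)\,.
\end{equation}

\emph{Removing the constant.} For an integer $\ell\geq1$ take the $\ell$-th tensor power of all data. The labels are $\ell$-tuples in $J^\ell$, and the weights, the numbers $n_e$ and the vertex amplitudes are multiplied over the components. This replaces $Z(\Gamma)$, $w_*$, $\rho$ and $\delta(\Gamma)$ by their $\ell$-th powers. It replaces $\Sigma_a$ by $\Sigma_a^{\otimes\ell}$, so the norms $\|A_v\|_V$ remain equal to one.

The eigenvalues of $\Sigma_a^{\otimes\ell}$ are products of $\ell$ eigenvalues of $\Sigma_a$, and at most $(\ell+1)^r$ of them are distinct and non-zero. Hence \eqref{eq:weak} gives
\begin{equation}
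|Z(\Gamma)|^\ell\le(\ell+1)^{r(D+1)V}\,\delta(\Gamma)^\ell\,.
\end{equation}
Taking $\ell$-th roots and letting $\ell\to\infty$ proves \eqref{eq:holder}. The second statement follows from Rem.~\ref{rem:ring}.
\end{proof}

The factor $\epsilon^\omega$ in \eqref{eq:delta} generalizes the $1/N$ expansion. The factor $w_*^{-\kappa}$ is present even when $\rho=1$, and it detects topology. To see this, regard $\Gamma$ as a 2-complex with a disc attached along each face. If $\Gamma$ is dual to a manifold, the two have the same fundamental group.

\begin{proposition}[topology]\label{prop:topology}
Let $\Gamma$ be a closed connected coloured graph or the dual of a closed connected simplicial manifold. Then $\pi_1(\Gamma)$ is generated by $\kappa(\Gamma)$ elements. If $\kappa(\Gamma)=0$, the triangulation is shellable and thus a sphere.
\end{proposition}

\begin{proof}
Fix a bipolar ordering with $K=\kappa(\Gamma)$. Call a turn with two incoming half-edges a \emph{peak}. Each face is a simple cycle with $u_f/2$ peaks. Exactly one of them lies at its last vertex; call it \emph{closing}. So there are $K$ peaks which are not closing.

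Build the 2-complex vertex by vertex, adding with $v$ its incoming edges and the discs of its closing peaks. Each stage is connected. The closing peaks at $v$ define a graph on the set of incoming edges, say with $c$ components. Such a disc makes one of its two incoming edges homotopic to a path through the other one and the previous stage. Thus $v$ adds at most $c-1$ generators to the fundamental group. Every pair of incoming edges is a peak, so at least $c-1$ peaks at $v$ are not closing. Summing over $v$ proves the first claim.

Let $K=0$ and let $\sigma$ be a simplex of codimension at least two. The $D$-simplices and $(D-1)$-simplices containing $\sigma$ form a connected subgraph $\Gamma_\sigma$. The face through any two edges of $\Gamma_\sigma$ at a vertex lies in $\Gamma_\sigma$. Since all peaks are closing, any two earlier neighbours of $v$ in $\Gamma_\sigma$ are already connected by earlier vertices of $\Gamma_\sigma$. So adding a vertex never merges components. As $\Gamma_\sigma$ is connected, all its initial segments are connected.

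It follows that whenever a $D$-simplex shares $\sigma$ with an earlier one, $\sigma$ lies in a $(D-1)$-simplex shared with an earlier one. This is the shelling condition. A shellable regular cell complex of dimension $D$ in which each $(D-1)$-cell lies in exactly two $D$-cells is a sphere \cite{Bjorner}.
\end{proof}

Both suppression factors require the spins to be large. If small spins are allowed, their contribution is again controlled by melonic rings.

\begin{corollary}[large spins]\label{cor:large}
Consider an $\mathrm{SU}(2)$ spin foam model with $w_j=d_j^\mu$, $\mu\ge1$, and $A\neq0$. Let $\Gamma$ be closed and non-separable. For $L\ge2$ put
\begin{equation}
\eta_L=\max_{a\ne b}\ \frac{\|A\,\mathbf 1_{\{d_{j_{ab}}<L\}}\|_V}{\|A\|_V}\,.
\end{equation}
Then
\begin{equation}\label{eq:large}
|Z(\Gamma)|\le\Big[\min\Big(L^{-\mu\kappa(\Gamma)},\,(2/L)^{(\mu-1)\omega(\Gamma)}\Big)+F\,\eta_L\Big]\,\|A\|_V^V\,.
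\end{equation}
\end{corollary}

\begin{proof}
Multiplying a vertex amplitude by an indicator function of its labels deletes columns of the matrices $A_{\{a\}}(\bk)$. This decreases $\Sigma_a$ in the operator order, so it does not increase $\|A\|_V$.

For the part of \eqref{eq:Z} in which all faces have $d_j\ge L$, apply Thm.~\ref{th:holder} with this smaller label set and use \eqref{eq:su2} and \eqref{eq:delta}. Enumerate the faces and split the remainder according to the first face with $d_j<L$. In each of these $F$ terms absorb every restriction on a face into one vertex on that face. Thm.~\ref{th:holder} bounds the term by $\eta_L\|A\|_V^V$.
\end{proof}

If the cutoff keeps only spins with $d_j\geq L$, then $\eta_L=0$. As $L\to\infty$, only shellable spheres can then compete with the melonic ring. For $\mu>1$ only graphs of degree zero can, which among bipartite coloured graphs are the melonic ones. With an upper cutoff alone, the same conclusions hold whenever $\eta_L\to0$ for each fixed $L$. This is a property of the rings only: their leading divergence must disappear when one corner of the vertex is frozen at bounded spin.

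\begin{remark}[sharpness]\label{rem:sharp}
Take $D=3$, $\mathrm{SU}(2)$ labels and $w_k=d_k^\mu$. Fix a spin $j>0$. Let $A=1$ if $j_{02}=j_{03}=j_{12}=j_{13}=j$ and $j_{01},j_{23}\in\{0,1,\dots,2j\}$, and $A=0$ otherwise. Put $W=\sum_{k=0}^{2j}d_k^\mu$.

Every self-energy equals $d_j^{2\mu}W$ on its support, so $Z(R_a^n)=(d_j^{2\mu}W)^{n+1}$. Compare this with the cycle of $2n$ vertices joined alternately by the colours $\{0,1\}$ and $\{2,3\}$. It has degree $n-1$ and amplitude $d_j^{4\mu}W^{2n}$. The ratio of this amplitude to that of the melonic ring is $(W/d_j^{2\mu})^{n-1}$.

For $0\le\mu<1$ one has $W>d_j^{2\mu}$, so \eqref{eq:intro} fails for $n\geq2$. For $\mu=1$ one has $W=d_j^2$, so the two graphs tie for all $j$. Thus the dimension $d_j$ is the borderline face amplitude, and at this borderline suppression by the degree does not hold for all vertex amplitudes. It does hold if the spins are confined to a window of width $o(N)$ around $N$, since then $\rho\to0$ directly from \eqref{eq:rho}.
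\end{remark}

\section{The Dyson-Schwinger equation and finiteness in group field theory}\label{sec:dse}

So far the self-energy was arbitrary, and typically its norm diverges with the cutoff. In a field theory, however, it feeds back into the propagator. In this section I show that this feedback bounds all amplitudes.

\begin{defin}[coloured group field theory]
Let the weights $w_j$ be integers. For $a=0,\dots,D$ let $\phi_a$ be a complex field with components $\phi_a(\bk,\mathbf m,\iota)$, where $1\le m_i\le w_{k_i}$ and $1\le\iota\le n_a(\bk)$. For a vertex amplitude $A$ define
\begin{equation}
A(\phi)=\sum_{j,m,\iota}A(j,\iota)\prod_{a=0}^D\phi_a\big((j_{ab})_{b\ne a},(m_{ab})_{b\ne a},\iota_a\big)\,,
\end{equation}
with $j_{ab}=j_{ba}$ and $m_{ab}=m_{ba}$. The action is
\begin{equation}\label{eq:action}
S[\phi]=\sum_a\|\phi_a\|^2-\ii\lambda\big(A(\phi)+\overline{A(\phi)}\big)\,,\qquad\lambda\in\mathbb R\,.
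\end{equation}
\end{defin}

The Feynman diagrams are the bipartite coloured graphs, with amplitudes $(\ii\lambda)^VZ(\Gamma)$, since the sum over $m$ on a face produces its weight. Any positive definite kinetic term which is diagonal in the labels and does not act on $\mathbf m$ can be absorbed into $A$. The factor $\ii$ selects the stable sign of $\lambda^2$: the functional integral converges, and integrating out $\phi_0$ leaves a positive measure.

Let $G=(G_a(\bk))$ be a family of positive definite matrices acting on the intertwiner indices. Write $G^{1/2}A$ for the amplitude with $G_a^{1/2}$ applied to every index $\iota_a$. Let $\Sigma_a[G]$ be the self-energy at $a$ of the amplitude with $G_b^{1/2}$ applied to $\iota_b$ for $b\ne a$ only. This is the elementary melon with propagators $G_b$. The melonic two-point graphs are summed by the Dyson-Schwinger equation
\begin{equation}\label{eq:dse}
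G_a^{-1}=1+\lambda^2\,\Sigma_a[G]\,,\qquad a=0,\dots,D\,.
\end{equation}
For a family $X$ of such matrices I use the quadratic form
\begin{equation}
Q_X(\chi)=\sum X(\bk)_{\iota\iota'}\,\chi(\bk,\mathbf m,\iota)\,\overline{\chi(\bk,\mathbf m,\iota')}\,.
\end{equation}

\begin{theorem}[finiteness]\label{th:finite}
Let $D\in\{3,4\}$ and assume the closure condition. For every cutoff $J$, every vertex amplitude $A$ and every real $\lambda$ the following hold.
\begin{enumerate}
\item Equation \eqref{eq:dse} has exactly one positive definite solution $G$.
\item The dressed vertex $\hat A=\lambda\,G^{1/2}A$ has self-energies $\hat\Sigma_a=1-G_a$. In particular $\|\hat A\|_\infty\le1$.
\item In terms of the normalized fields defined by $\phi_a=(G_a^{1/2})^{T}\chi_a$, the action \eqref{eq:action} is the value at $\tau=1$ of
\begin{equation}\label{eq:tau}
S_\tau[\chi]=\sum_a\big(\|\chi_a\|^2-\tau^2Q_{\hat\Sigma_a}(\chi_a)\big)-\ii\tau\big(\hat A(\chi)+\overline{\hat A(\chi)}\big)\,.
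\end{equation}
For $V\geq1$, the coefficient of $\tau^V$ in a connected correlation function of components of $\chi$ is a sum over the connected open bipartite coloured graphs with $V$ vertices and without elementary melons. Each term has absolute value at most $\epsilon^{\omega(\Gamma)}\le1$.
\end{enumerate}
Consequently each such coefficient is bounded by a constant which depends only on $D$, on $V$ and on the number of legs.
\end{theorem}

\begin{proof}
For the first part I use the melonic two-particle irreducible action \cite{BG},
\begin{equation}
\Phi(G)=\sum_a\Tr\big(G_a-\log G_a\big)+\lambda^2\,\|G^{1/2}A\|_2^2\,.
\end{equation}
For each $a$ the last norm squared equals $\Tr(G_a\Sigma_a[G])$, which is linear in $G_a$. So the critical points of $\Phi$ are exactly the solutions of \eqref{eq:dse}. The last term is non-negative, and the first tends to infinity when an eigenvalue of some $G_a$ tends to zero or infinity. Hence $\Phi$ has a minimum.

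Uniqueness follows from convexity in the manner of Kempf and Ness \cite{KN}. Any two positive definite families are joined by a curve $G_a(t)=G_a^{1/2}e^{tX_a}G_a^{1/2}$ with Hermitian $X_a$. Along it $\Tr\log G_a(t)$ is affine. The function $\Tr G_a(t)$ is a positive combination of the exponentials $e^{tx}$, where $x$ runs over the eigenvalues of $X_a$, so it is strictly convex unless $X_a=0$. The last term of $\Phi$ is the expectation value of $e^{t\sum_aX_a}$ in the vector $\lambda G^{1/2}A$, which is convex in $t$. Thus $\Phi$ is strictly convex along non-constant curves and has only one critical point.

For the second part multiply \eqref{eq:dse} by $G_a^{1/2}$ on both sides. This gives
\begin{equation}
1=G_a+\lambda^2\,G_a^{1/2}\,\Sigma_a[G]\,G_a^{1/2}=G_a+\hat\Sigma_a\,.
\end{equation}

For the third part note that $\lambda A(\phi)=\hat A(\chi)$ and
\begin{equation}
\|\phi_a\|^2=Q_{G_a}(\chi_a)=\|\chi_a\|^2-Q_{\hat\Sigma_a}(\chi_a)\,.
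\end{equation}
This proves \eqref{eq:tau}. In the expansion in $\tau$, a bivalent vertex contributes $\tau^2\hat\Sigma_a$, while an elementary melon contributes $(\ii\tau)^2\hat\Sigma_a$.

Group the diagrams according to the coloured graph obtained by replacing every bivalent vertex by an elementary melon. Connected coloured graphs with labelled legs have no symmetry factors. In a connected open graph distinct elementary melons have no common vertex, because $2D>D+1$. A graph with $h$ elementary melons therefore occurs with total coefficient $(1-1)^h$, and only graphs with $h=0$ remain.

Each of these contributes $\ii^V$ times its amplitude with vertex $\hat A$, times Kronecker deltas for the data on its external faces. It is non-separable by Ex.~\ref{ex:regular}. Now \eqref{eq:open} and $\|\hat A\|_\infty\le1$ give the bound.
\end{proof}

\begin{remark}[relation to the Hopf algebra]\label{rem:hopf}
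In the language of \cite{Thurigen}, the cancellation above is the counterterm recursion for the melonic two-point graphs, with each of them subtracted in full. The theorem says that no further generators are needed to keep the amplitudes bounded. In particular, vertex corrections cannot outgrow the normalization of the fields. The bare action is not changed and no new parameter is introduced.

Three things are not claimed. The normalization $G_a$ is a general function of spins and intertwiners, not a mass and a wave-function constant. All coefficients converge along a subsequence of cutoffs by compactness, but the limit may be Gaussian. Finally, I do not prove that the series in $\tau$ can be summed at $\tau=1$.
\end{remark}

\begin{example}[tensor models and BF theory]
Take a single label of weight $N$, one intertwiner and $A=1$. This is the coloured tensor model, with $Z(\Gamma)=N^F$. Here $\rho=N^{2-D}$, $\epsilon=1/N$ and $\Sigma_a=N^{D(D-1)/2}$. Thm.~\ref{th:holder} becomes an equality for every $\Gamma$ and reproduces the $1/N$ expansion \cite{Gurau}.

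For BF theory with a finite group of order $g$, the self-energy is $g^{(D-1)(D-2)/2}$ times the identity and $\Tr1=g^{D-1}$. The theorem gives
\begin{equation}
|Z(\Gamma)|\le g^{\,D-1+(D-1)(D-2)V/4}\,,
\end{equation}
which is the finite-group form of the known optimal bounds \cite{MNRS,BGMR}.
\end{example}

\begin{example}[models of quantum gravity]
In the Lorentzian EPRL model \cite{EPRL} one has $D=4$, the labels are $\mathrm{SU}(2)$ spins up to a cutoff $N$, and the edges carry $\mathrm{SU}(2)$ intertwiners. The vertex amplitude is an integral over four copies of $\mathrm{SL}(2,\mathbb C)$ which is finite for all labels \cite{EP}. The face amplitude is $d_j^\mu$, where $\mu=1$ is the choice of \cite{BRR}. Nothing else about the model is needed.

For every Immirzi parameter and every $\mu\ge1$, no simplicial or coloured triangulation has a larger amplitude than the largest melonic ring with the same number of vertices. Suppose that the self-energy studied in \cite{Riello,Dona,FGV} has operator norm $O(N^\alpha)$, taken over all external spins up to $N$. Then every non-separable radiative correction with $V$ vertices is $O(N^{\alpha V/2})$. For integer $\mu$, the coloured group field theory of the model is finite in the sense of Thm.~\ref{th:finite}.

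When all spins are at least of order $N$, a manifold other than the sphere is suppressed relative to the melonic ring by a factor $O(N^{-\mu})$ or better, and by $O(N^{-\mu b})$ if its fundamental group needs $b$ generators. Whether $\eta_L\to0$ for an upper cutoff alone, and whether non-melonic spheres are strictly suppressed at $\mu=1$, depends on the asymptotics of the vertex and is not decided here.

The Riemannian Barrett-Crane, EPRL and Freidel-Krasnov models with face amplitude $d_{j^+}d_{j^-}$ use subspaces of $\mathrm{Spin}(4)$ intertwiners. So they satisfy the closure condition by Ex.~\ref{ex:gauge}, and Thms.~\ref{th:holder} and~\ref{th:finite} apply. In the first two, with Immirzi parameter different from $\pm1$ for EPRL, the face amplitude is comparable to $d_j^2$ and there are at most as many intertwiners as for $\mathrm{SU}(2)$. Hence $\epsilon=O(1/N)$ when all spins are at least of order $N$. In this regime every diagram is suppressed at least as strongly as in the $1/N$ expansion of a tensor model, up to a constant factor per unit of degree.
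\end{example}

\end{document}
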